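# BCI and relevant implication are universal for conservative translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A logic is *universal* if every countable finitary consequence relation translates conservatively into it. Jeřábek proved universality for substructural logics having conjunction or weakening, and left the case of BCI open. We prove that BCI is universal, already in two variables. So are relevant implication, ticket entailment, and every fragment of a basic substructural logic that contains an implication. These results follow from a theorem that also weakens the hypotheses in each case of Jeřábek's theorem. We determine exactly which axiomatic extensions of BCI can replace BCK in the uniform version of his theorem. We also show that implicational R-mingle, which lies between BCI and classical implication, is not universal.

## 1. Previous results and new results

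A *logic* is a Tarskian consequence relation on a set of formulas. A *conservative translation* from $L_0$ into $L_1$ is a map $f$ on formulas such that, for all $\Gamma$ and $\varphi$,
$$\Gamma\vdash_{L_0}\varphi\iff f(\Gamma)\vdash_{L_1}f(\varphi).$$
This notion is due to Feitosa and D'Ottaviano [1]. A logic is *universal* if every finitary logic with countably many formulas has a conservative translation into it.

We use the following axiom schemes.

| Name | Scheme |
|---|---|
| B | $(y\to z)\to((x\to y)\to(x\to z))$ |
| B′ | $(x\to y)\to((y\to z)\to(x\to z))$ |
| C | $(x\to(y\to z))\to(y\to(x\to z))$ |
| I | $x\to x$ |
| K | $x\to(y\to x)$ |
| W | $(x\to(x\to y))\to(x\to y)$ |
| Mon | $(x\to x)\to(y\to y)$ |

A name such as BCI denotes the Hilbert system with those axioms and modus ponens. Ticket entailment is $\mathrm T_\to=\mathrm{BB'IW}$ and relevant implication is $\mathrm R_\to=\mathrm{BCIW}$. Entailment $\mathrm E_\to$ lies between them. The system BCI + Mon is *monothetic* BCI [3, 5].

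CPC is classical propositional logic. Ł is the logic of the Łukasiewicz matrix $[0,1]$, with $x\to y=\min(1,1-x+y)$ and designated value $1$. FL is the logic of pointed residuated lattices, with $ab\le c\iff b\le a\to c$ and designated set $\{x:x\ge1\}$; see [2]. The other residual is written $\leftarrow$. The subscripts e, c, w impose $xy=yx$, $x\le x^2$, and $0\le x\le1$, respectively. The symbol $\restriction$ denotes a fragment.

### Previous results

The strongest general results I know are Jeřábek's [4, Theorems 2.4 and 3.10].

**Theorem J.** *CPC is universal, by translations computable from the finite part of the source consequence relation. Moreover, a logic is universal if it conservatively extends a logic in one of the intervals*

1. $[\mathrm{FL}{\restriction}_{\to,\leftarrow,\land},\ \mathrm{CPC}{\restriction}_{\to,\leftarrow,\land}]$,
2. $[\mathrm{FL_e}{\restriction}_{\to,\land},\ \mathrm{CPC}{\restriction}_{\to,\land}]$,
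3. $[\mathrm{BCK},\ \mathrm{CPC}{\restriction}_\to]$.

Jeřábek also remarks, omitting the proof, that the upper endpoints in 1 and 2 can be replaced by any consistent structural extensions of the lower endpoints. He names the universality of BCI as the most important remaining question [4, Section 4]. Translations using only two variables were constructed earlier by O'Connor [7], with full intuitionistic logic as the target.

### New results

Let **Aff** be the system with the single axiom B, modus ponens, and the suffixing rule
$$x\to y\ \vdash\ (y\to z)\to(x\to z).$$
All rules may be applied to hypotheses. Aff is contained in both $\mathrm{BB'}$ and $\mathrm{FL}{\restriction}_\to$.

Let **Con** be the system with axioms
$$x\land y\to x,\qquad x\land y\to y,\qquad x\to x\land x,$$
modus ponens, and the rules
$$x,y\vdash x\land y,\qquad x\to y,\ y\to z\vdash x\to z,\qquad x\to y\vdash(y\to y)\to(x\to y).$$

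Call an interval $[L,L']$ *uniformly universal* if a single map translates CPC conservatively into every logic in the interval. Jeřábek's proof establishes this property for his three intervals. By the first sentence of Theorem J, every logic in such an interval is universal, as is every conservative extension of one.

**Theorem 1.** *The following intervals are uniformly universal, by computable translations:*

- **(a)** $[\mathrm{Aff},\ \text{Ł}{\restriction}_\to]$;
- **(b)** $[\mathrm{Aff},\ \mathrm{FL_c}{\restriction}_\to]$;
- **(c)** $[\mathrm{BB'},\ \mathrm{FL_{ec}}{\restriction}_\to]$;
- **(d)** $[\mathrm{Aff}+\mathrm{Mon},\ \mathrm{CPC}{\restriction}_\to]$;
- **(e)** $[\mathrm{Con},L']$, *for every consistent structural extension $L'$ of* Con, *in any language containing $\to$ and $\land$.*

*The translation in* (a) *uses two variables. Those in* (b) *and* (c) *use finitely many.*

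In (e), Con is taken over the language of $L'$, and "consistent" means that some formula is not a theorem.

Part (d) contains case 3 of Theorem J. Part (e) contains cases 1 and 2 and the remark about other upper endpoints. It also applies to nonassociative FL and to orthomodular logic with the Sasaki implication. Parts (a)–(c) need neither conjunction nor weakening.

**Corollary.** *The logics $\mathrm{BCI}$, $\mathrm{BB'}$, $\mathrm{BB'I}$, $\mathrm T_\to$, $\mathrm E_\to$ and $\mathrm R_\to$ are universal. For every $X\subseteq\{\mathrm e,\mathrm c,\mathrm w\}$, every fragment of $\mathrm{FL}_X$ containing $\to$ or $\leftarrow$ is universal.*

Indeed, the six named logics lie in interval (c), and BCI also lies in (a). The logic $\mathrm{FL}_X{\restriction}_\to$ lies in (d) if $\mathrm w\in X$, and in (a), (b) or (c) otherwise. The case of $\leftarrow$ is symmetric.

The nonclassical upper endpoints in (a)–(c) cannot be replaced by $\mathrm{CPC}{\restriction}_\to$. Call a logic *locally tabular* if it has only finitely many formulas, up to interderivability, in each finite set of variables.

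**Theorem 2.** *Let $L\subseteq\mathrm{CPC}{\restriction}_\to$ be an axiomatic extension of* BCI.

1. *The interval $[L,\mathrm{CPC}{\restriction}_\to]$ is uniformly universal if and only if $L$ proves* Mon.
2. *If $L$ is locally tabular, then $L$ is universal if and only if it proves* Mon.

*In particular, implicational R-mingle $\mathrm{RM}_\to$ is not universal, although $\mathrm R_\to\subseteq\mathrm{RM}_\to\subseteq\mathrm{CPC}{\restriction}_\to$.*

From [4] we use only the universality of CPC, together with the idea of a double negation relative to a fixed formula.

## 2. A tree criterion

We use the usual binary-tree presentation of the countable free Boolean algebra. Let $s$ range over finite binary strings, with $\varepsilon$ the empty string. For $\beta\in\{0,1\}^\omega$, write $\beta|n$ for its prefix of length $n$. The *side nodes* of $\beta$ are the strings $(\beta|n)(1-\beta_n)$.

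**Lemma 3.** *Let $L\subseteq L'$ be logics on the same formulas, and suppose $L$ has a theorem. Let $C_s$ be nonempty finite sets of formulas, computable from $s$, such that:*

- **(T1)** $C_s\dashv\vdash_L C_{s0}\cup C_{s1}$.
- **(T2)** *Every nonempty finite union of sets $C_s$ is $L$-interderivable with a single formula, which can be found effectively.*
- **(T3)** *For every $\beta$, some $L'$-theory $T_\beta$ includes $C_s$ for all side nodes $s$ of $\beta$, but does not include $C_\varepsilon$.*

*Then $[L,L']$ is uniformly universal, by a computable translation.*

*Proof.* Given a classical formula $\varphi$, take the least $n$ such that its variables are among $p_0,\dots,p_{n-1}$. Regard strings of length $n$ as truth assignments. By (T2), choose $f(\varphi)$ with
$$f(\varphi)\dashv\vdash_L\bigcup\{C_s:|s|=n,\ s\text{ falsifies }\varphi\}.$$
If the union is empty, use a fixed theorem. By (T1), this interderivability also holds for every larger $n$.

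Suppose $\Gamma\vdash_{\rm CPC}\varphi$. By compactness we may assume $\Gamma$ is finite. For large $n$, every string of length $n$ falsifying $\varphi$ falsifies a member of $\Gamma$. Hence $f(\Gamma)\vdash_Lf(\varphi)$.

By (T1) and (T3), $C_s\subseteq T_\beta$ exactly when $s$ is not a prefix of $\beta$. Indeed, a non-prefix extends a side node, while the set at a prefix, together with the sets at side nodes, entails $C_\varepsilon$. Thus $f(\varphi)\in T_\beta$ exactly when $\beta$ satisfies $\varphi$. Consequently $\Gamma\nvdash_{\rm CPC}\varphi$ implies $f(\Gamma)\nvdash_{L'}f(\varphi)$. ∎

## 3. Proof of Theorem 1(e)

Take distinct variables $p,q,r_0,r_1,\dots$. Put $c_\varepsilon=p\to q$. If $c_s=a\to b$ and $|s|=n$, put
$$c_{s0}=(a\land r_n)\to b,\qquad c_{s1}=\bigl(c_{s0}\land(b\to b)\bigr)\to\bigl((a\land a)\to b\bigr).$$
Let $C_s=\{c_s\}$. Conjunction gives (T2).

For (T1), projection and transitivity show that $c_s$ entails both $c_{s0}$ and $(a\land a)\to b$. The last rule of Con gives $(b\to b)\to((a\land a)\to b)$, and projection and transitivity then give $c_{s1}$. Conversely, $b\to b$ is a theorem of Con. So $c_{s0}$ and $c_{s1}$ yield $(a\land a)\to b$, and hence $c_s$.

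For (T3), fix $\beta$. Define a substitution $\sigma$ fixing $p,q$ recursively. If $c_{\beta|n}=a\to b$, set
$$\sigma(r_n)=\begin{cases}\sigma(a)&\text{if }\beta_n=0,\\ \sigma(b)&\text{if }\beta_n=1.\end{cases}$$
This is well defined because $a,b$ contain only $p,q,r_0,\dots,r_{n-1}$. For every side node $s$, the formula $\sigma(c_s)$ is an instance of a projection axiom.

By structurality, $T_\beta=\{x:\ \vdash_{L'}\sigma(x)\}$ is an $L'$-theory. It omits $p\to q$, since otherwise substitution and modus ponens would make every formula a theorem. Lemma 3 applies. ∎

## 4. Conjoining and splitting implicational formulas

In this section $L$ is Aff, Aff + Mon, or $\mathrm{BB'}$. For a set $\Gamma$ of hypotheses, write
$$x\le_\Gamma y\quad\text{if}\quad x=y\ \text{ or }\ \Gamma\vdash_Lx\to y.$$
We omit an empty subscript. By B, suffixing and modus ponens, $\le_\Gamma$ is a preorder, and $\to$ is antitone in its first argument and monotone in its second. The associated equivalence $\equiv_\Gamma$ is therefore a congruence, and it preserves derivability from $\Gamma$. Axiom B reads
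$$y\to z\ \le\ (x\to y)\to(x\to z).\tag{1}$$

Say that $y$ *ends in* $z$ if $y=x_1\to(\cdots\to(x_n\to z))$ for some $n\ge0$. In that case (1) gives $z\to z\le y\to y$. Hence, for every $x$,
$$y\to x\ \le\ (y\to y)\to(y\to x)\ \le\ (z\to z)\to(y\to x).\tag{2}$$

Fix a formula $q$, and define
$$u=q\to q,\qquad e=u\to q,$$
$$P_x(z)=(x\to u)\to(x\to z),\qquad N_t(z)=(t\to u)\to z,$$
$$G(x)=P_x(e)\to e,\qquad J(t)=N_t(e)\to e.$$
The operator $P_x$ is a product-free form of implication from $x\cdot(x\to u)$, an analogue of a trace ideal in commutative algebra. Applying (1) once and twice, respectively, gives
$$u\to z\le P_x(z),\qquad y\to z\le P_x(y)\to P_x(z).\tag{3}$$

A *test* is a formula $G(x)$ with $x$ arbitrary, or a formula $J(t)$ with $u\le t$. Since $u\le u\to u\le P_x(u)$, every $J(P_x(u))$ is a test.

Let $Z$ be the set of formulas $y\to x$ in which $y$ ends in $u$. It contains $e$ and all formulas $P_x(z)$ and $N_t(z)$. A formula ending in $u$ also ends in $q$, so (2) gives
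$$z\le u\to z\quad\text{and}\quad z\le(u\to u)\to z\qquad(z\in Z).\tag{4}$$

**Lemma 4 (conjoining).** *Every nonempty finite set of tests is interderivable with a single formula, effectively obtained and having the same variables.*

*Proof.* Write the tests as $F_j(e)\to e$ for $1\le j\le m$. Each $F_j$ is some $P_x$, or some $N_t$ with $u\le t$. These operators are monotone for every $\le_\Gamma$ and take values in $Z$.

They also satisfy $z\le F_j(z)$ for $z\in Z$. For $P_x$ this follows from (3) and (4). For $N_t$ it follows from (4) and $t\to u\le u\to u$.

Put $A=F_1(\cdots F_m(e)\cdots)$. These properties give $F_j(e)\le A$ for all $j$, so $A\to e$ entails each test. Conversely, let $\Gamma$ be the set of tests. Then $F_j(e)\le_\Gamma e$ for all $j$, and monotonicity gives $A\le_\Gamma e$. Since $A$ and $e$ are different formulas, $\Gamma\vdash A\to e$. ∎

**Lemma 5 (splitting).** *Suppose $d\le u\to d$. Let $g$ be any formula and put $d'=P_g(d)$. Then*

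1. $G(g),\,G(d')\vdash G(d)$;
2. $G(d),\,J(P_g(u))\vdash G(d')$.

*Proof.* By (3), $d\le d'$. In each part let $\Gamma$ be the set of premises.

For part 1, (3) gives
$$d\to e\ \le\ d'\to P_g(e)\ \le_\Gamma\ d'\to e.$$
Also $d'\to u\le d\to u$. Therefore
$$P_d(e)=(d\to u)\to(d\to e)\ \le_\Gamma\ (d'\to u)\to(d'\to e)\ \le_\Gamma\ e.$$

For part 2, put $k=P_g(u)\to u$, so that $k\to e\le_\Gamma e$. By (3), $d\to u\le d'\to P_g(u)$. Together with (1), this gives
$$k\ \le\ (d'\to P_g(u))\to(d'\to u)\ \le\ (d\to u)\to(d'\to u).$$
Using successively $d\le d'$, (1), this bound on $k$, and the premises, we obtain
$$\begin{aligned}
P_{d'}(e)&\le(d'\to u)\to(d\to e)\\
&\le\bigl((d\to u)\to(d'\to u)\bigr)\to P_d(e)\\
&\le k\to P_d(e)\ \le_\Gamma\ k\to e\ \le_\Gamma\ e.\qquad∎
\end{aligned}$$

To prove each of (a)–(d), it now suffices to give a finite set $\Delta$ of tests and a computable family of formulas $d_s$ with the following properties.

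- **(S)** $\Delta\cup\{G(d_s)\}\dashv\vdash_L\Delta\cup\{G(d_{s0}),G(d_{s1})\}$.
- **(V)** For every $\beta$, some valuation in a matrix sound for the upper endpoint designates $\Delta$ and $G(d_s)$ for all side nodes $s$, but does not designate $G(d_\varepsilon)$.

Indeed, take $C_s=\Delta\cup\{G(d_s)\}$ in Lemma 3. Lemma 4 supplies (T2). For the fixed theorem, use the instance of B with $x=y=z=q$.

Two pieces of notation will be used in verifying (V).

*Intervals.* Put $I_\varepsilon=[\frac12,1]$, and let $I_{s0}$ and $I_{s1}$ be the first and last closed quarters of $I_s$. Let $\xi_\beta$ be the point in $\bigcap_nI_{\beta|n}$.

*Adjoining bounds.* For an ordered monoid $A$, let $\overline A$ be obtained by adding a new least element $\bot$ and a new greatest element $\top$. Set $\bot x=x\bot=\bot$ for all $x$, and $\top x=x\top=\top$ for $x\ne\bot$. Residuals involving the new elements exist. We have $x\to y=\top$ if $x=\bot$ or $y=\top$. In the remaining cases with $x=\top$ or $y=\bot$, we have $x\to y=\bot$. The other residual behaves in the same way.

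## 5. Proof of Theorem 1(a) and (b)

Here $L=\mathrm{Aff}$, and $p,q$ are distinct variables.

### The common construction

We will choose a finite set $\Omega$ of formulas containing $e\to e$, and put
$$\Delta=\{G(w),\,J(P_w(u)):w\in\Omega\},\qquad d_\varepsilon=P_p(e).$$
Given $d_s$, let $\Gamma_s=\Delta\cup\{G(d_s)\}$ and $a_s=P_{d_s}(e)$. Since $e\le P_x(e)$ for every $x$,
$$a_s\equiv_{\Gamma_s}e,\qquad P_w(e)\equiv_{\Gamma_s}e\quad(w\in\Omega).\tag{5}$$
We will construct a formula $b_s$ ending in $q$ such that $b_s\equiv_{\Gamma_s}e$, and set
$$d_{s0}=b_s\to e,\qquad d_{s1}=P_{d_{s0}}(d_s).$$

By (2), $d_s\le u\to d_s$ for all $s$. Since $d_{s0}\equiv_{\Gamma_s}e\to e$, the set $\Gamma_s$ entails $G(d_{s0})$ and $J(P_{d_{s0}}(u))$. Lemma 5(2) then gives $G(d_{s1})$. Lemma 5(1) gives the converse direction, so (S) holds.

For (V), our matrix will have a $\to$-subalgebra that is either the Łukasiewicz algebra $[0,1]$ or a Boolean algebra. Write $0,1$ for its bounds; its only designated element will be $1$. We set $v(q)=0$, so $v(u)=1$ and $v(e)=0$. On this subalgebra, $P_x(z)$ evaluates to $x\to z$, $G(x)$ to $x$, and $J(t)$ to $1$.

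Given $\beta$, we will arrange that $v(w)=1$ for $w\in\Omega$, that $v(p)=\delta$ for a nonzero $\delta$ in the subalgebra, and that for $s=\beta|n$,
$$v(a_s)=\delta\quad\Longrightarrow\quad v(b_s)=\begin{cases}\delta&\text{if }\beta_n=0,\\0&\text{if }\beta_n=1.\end{cases}\tag{6}$$
Then $\Delta$ is designated and $v(d_\varepsilon)=\neg\delta$. If $v(d_s)=\neg\delta$ for $s=\beta|n$, then $v(a_s)=\delta$. By (6), the pair $(v(d_{s0}),v(d_{s1}))$ is $(\neg\delta,1)$ when $\beta_n=0$, and $(1,\neg\delta)$ when $\beta_n=1$. By induction, $v(d_s)=1$ at every side node. Since $\neg\delta\ne1$, this proves (V).

It remains to supply $\Omega$, $b_s$ and the valuations.

### Part (a)

Let $\Omega=\{e\to e\}$. Define operations on formulas by
$$x\oplus y=P_{x\to e}(y),\qquad x\ominus y=P_{x\to y}(e).$$
By (5), the $\equiv_{\Gamma_s}$-class of $e$ contains $a_s$ and is closed under both operations. In $[0,1]$ with $v(q)=0$, they evaluate to $\min(1,x+y)$ and $\max(0,x-y)$.

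For fixed $s$, put
$$U_0(x)=x\oplus x,\qquad U_1(x)=x\ominus((a_s\oplus a_s)\ominus x).$$
Write $\langle y\rangle=\min(1,\max(0,y))$. If $v(a_s)\ge\frac12$, then $U_j$ evaluates to $x\mapsto\langle2x-j\rangle$. Also $\langle2\langle y\rangle-j\rangle=\langle2y-j\rangle$ for all real $y$ and $j=0,1$.

The second quarter of $I_s$ has the form $[k/2^m,(k+1)/2^m]$. Starting from $a_s$, apply $U_0,U_1$ according to the $m$ binary digits of $k$, most significant first. Call the result $h_s$, and put
$$b_s=a_s\ominus h_s.$$
Then $b_s$ ends in $q$ and $b_s\equiv_{\Gamma_s}e$.

If $v(a_s)\ge\frac12$, then $v(h_s)=\langle2^mv(a_s)-k\rangle$. This is $0$ when $v(a_s)\in I_{s0}$ and $1$ when $v(a_s)\in I_{s1}$. So (6) holds with $\delta=\xi_\beta$. Only the variables $p,q$ occur. ∎

Two variables are necessary for this interval, since in Ł every implicational formula in $p$ alone is equivalent to $p$ or to $p\to p$.

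### Part (b)

Take three further variables $z_1,z_2,z_3$, and put
$$w_j=(e\to z_j)\to(e\to z_j),\qquad O_j(x)=P_{(e\to z_j)\to(x\to z_j)}(e).$$
Let $\Omega=\{e\to e,w_1,w_2,w_3\}$. By (5), $x\equiv_{\Gamma_s}e$ implies $O_j(x)\equiv_{\Gamma_s}e$. For $n=|s|$, we may therefore take
$$b_s=O_2^{\,n}\bigl(O_3(O_1^{\,n}(a_s))\bigr),$$
where exponents denote iteration.

Let $\mathbb T=\mathbb R/\mathbb Z$. Order $A=[0,\infty)\times\mathcal P(\mathbb T)$ lexicographically, with inclusion in the second coordinate. Define
$$(m,X)(n,Y)=(m+n,\ X\cap(Y+m)).$$
This is a monoid with unit $(0,\mathbb T)$, and its order is a lattice order. Both residuals exist in $\overline A$. For $m\le n$ they are
$$(m,X)\to(n,Y)=\bigl(n-m,\ (X^c\cup Y)-m\bigr),$$
$$(n,Y)\leftarrow(m,X)=\bigl(n-m,\ (X+n-m)^c\cup Y\bigr),$$
and for $m>n$ both are $\bot$. Elements with first coordinate $0$ are idempotent, and squaring increases a positive first coordinate. Thus $\overline A$, with any distinguished point, is an $\mathrm{FL_c}$-algebra.

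The elements $(0,X)$ form a Boolean $\to$-subalgebra, which we identify with $\mathcal P(\mathbb T)$. Set $v(q)=\varnothing$. If $v(z_j)=(m,Y)$ and $v(x)=X$, then $e\to z_j$ has value $(m,\mathbb T)$ and $x\to z_j$ has value $(m,X^c\cup Y)$. Hence
$$v(w_j)=\mathbb T,\qquad v(O_j(x))=(X\setminus Y)-m.$$

Fix an irrational $\alpha\in(0,1)$. Given $\beta$, put $\delta=\{0\}$ and
$$v(z_1)=(\alpha,\varnothing),\qquad v(z_2)=(1-\alpha,\varnothing),\qquad v(z_3)=(0,\{-n\alpha:\beta_n=1\}).$$
The operation $O_1^n$ sends $\{0\}$ to $\{-n\alpha\}$. Then $O_3$ deletes this point exactly when $\beta_n=1$. If the point remains, $O_2^n$ returns it to $0$. This proves (6). ∎

## 6. Proof of Theorem 1(d) and (c)

### The common construction

We will choose $\Delta$, a formula $d_\varepsilon\in Z$, and formulas $y_s$. Put
$$d_{s0}=P_{y_s}(d_s),\qquad d_{s1}=P_{d_{s0}}(d_s).$$
All $d_s$ lie in $Z$. By (4) and Lemma 5, condition (S) holds provided that
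$$\Delta\vdash J(P_g(u))\qquad\text{for all }g\text{ of the form }y_s\text{ or }d_{s0}.\tag{7}$$

For (V), we use a matrix containing the two-element classical matrix. It suffices to find a valuation designating $\Delta$ such that, with values in that submatrix,
$$q\text{ and }d_\varepsilon\text{ are false},\qquad y_{\beta|n}\text{ is true if }\beta_n=0\text{ and false if }\beta_n=1.\tag{8}$$
Indeed, $P_x(z)$ then evaluates to $x\to z$ and $G(x)$ to $x$ on the submatrix. If $s=\beta|n$ and $d_s$ is false, then $d_{s0}$ and $d_{s1}$ have the values of $\neg y_s$ and $y_s$. By induction, $d_s$ is false at prefixes of $\beta$ and true at side nodes.

### Part (d)

Let $q,r_0,r_1,\dots$ be distinct variables. Take
$$\Delta=\{J(u)\},\qquad d_\varepsilon=e,\qquad y_s=r_{|s|}.$$
By Mon, $P_g(u)=(g\to u)\to(g\to u)\equiv u$ for every $g$. This gives (7). The classical valuation $v(q)=0$, $v(r_n)=1-\beta_n$ designates $\Delta$ and satisfies (8). ∎

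### Part (c)

Here $L=\mathrm{BB'}$. We obtain (7) by placing infinitely many formulas between two fixed bounds.

**Step 1: generators.** Take variables $o,r$ and put
$$i=o\to o,\qquad q=r\to i,\qquad \ell=u\to i,$$
where $u=q\to q$ as before. By (1), $i\le i\to i\le u$. It follows that $\ell\le i\to i\le u$. Also $\ell\in Z$.

For each $j=0,\dots,4$, take four new variables $x_1,\dots,x_4$, depending on $j$. Put
$$\theta_j=(x_1\to o)\to\Bigl((x_2\to x_1)\to\bigl((x_3\to x_2)\to((x_4\to x_3)\to(x_4\to o))\bigr)\Bigr),$$
$$\gamma_j=i\to\theta_j,\qquad t_j=(\theta_j\to q)\to(i\to q).$$
Three applications of (1) show that the antecedent of $\theta_j$ is $\le$ its consequent. Thus
$$i\le(x_1\to o)\to(x_1\to o)\le\theta_j.$$
Using B′ for $\gamma_j\le t_j$, we obtain
$$\ell\le i\to i\le\gamma_j\le t_j,\qquad u\le(i\to q)\to(i\to q)\le t_j.\tag{9}$$
This common upper bound $t_j$ is modeled on the joinability constructions of Lambek [6] and Pentus [9].

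Put $t_5=\ell\to u$. Then $u\le u\to u\le t_5$. Hence
$$\Delta=\{J(t_0),\dots,J(t_5)\}$$
is a set of tests. Let $H$ be the closure of $\{\ell,u,\gamma_0,\dots,\gamma_4\}$ under $\to$.

**Step 2: $\Delta\vdash J(x)$ for every $x\in H$.** Let
$$D=\{x:x\to e\le_\Delta e\}.$$
Then $\Delta\vdash J(x)$ if and only if $x\to u\in D$. The set $D$ is upward closed under $\le$. It is closed under modus ponens, because $x\in D$ and $x\to y\in D$ give
$$y\to e\ \le\ (x\to y)\to(x\to e)\ \le_\Delta\ (x\to y)\to e\ \le_\Delta\ e.$$

Write $x\sqsubseteq y$ if $x\le y$ or $x\to y\in D$. These closure properties, together with B and B′, show that $\sqsubseteq$ is a preorder for which $\to$ is antitone in its first argument and monotone in its second.

By the choice of $\Delta$, we have $t_j\sqsubseteq u$ for $j\le5$. By (9) and $\ell\le u$, every generator $x$ of $H$ satisfies $\ell\sqsubseteq x\sqsubseteq u$. If $x$ and $y$ satisfy these bounds, so does $x\to y$:
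$$\ell\ \le\ u\to\ell\ \sqsubseteq\ x\to y\ \sqsubseteq\ \ell\to u\ =\ t_5\ \sqsubseteq\ u.$$
So every $x\in H$ satisfies $x\to u\in D$ or $x\le u$. In the latter case, $t_5\to u\le u\to u\le x\to u$, and again $x\to u\in D$.

Take $d_\varepsilon=\ell$. For any choice of $y_s\in H$, all the formulas $P_g(u)$ in (7) belong to $H$. Thus (7) holds.

**Step 3: a model.** Let $M=\{0\}\cup[1,\infty)$, with addition and the usual order. The chain $\overline M$ is residuated: for $x,y\in M$,
$$x\to y=\begin{cases}\bot&\text{if }y<x,\\0&\text{if }0\le y-x<1,\\y-x&\text{if }y-x\ge1.\end{cases}$$
It is commutative and satisfies $x\le x+x$, so it is an $\mathrm{FL_{ec}}$-algebra with any distinguished point. Its monoid unit is $0$, so every element except $\bot$ is designated. The set $\{\bot,\top\}$ is a classical submatrix for $\to$.

Set $v(o)=5$ and $v(r)=\top$. Then $v(i)=0$, $v(u)=\top$, and $q,e,\ell$ all have value $\bot$. Every $J(t)$ has value $\top$.

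We can give each $\gamma_j$ any prescribed value $\lambda\in[1,4)$. To do so, assign its variables the values $v(x_k)=5-k\lambda/4$. The four successive antecedents of $\theta_j$ then have value $0$, while $x_4\to o$ has value $\lambda$. Thus $v(\gamma_j)=v(\theta_j)=\lambda$.

Let $\alpha=\sqrt2-1$. Given $\beta$, assign to $\gamma_0,\dots,\gamma_4$ the respective values
$$1+\xi_\beta,\qquad 1,\qquad 3,\qquad 3+\alpha,\qquad 2+\alpha.$$

**Step 4: the formulas $y_s$.** Let $\alpha_n$ be the fractional part of $n\alpha$. Define formulas in $H$ by $\rho_0=\gamma_1$ and
$$\rho_{n+1}=\begin{cases}(\rho_n\to\gamma_2)\to\gamma_3&\text{if }\alpha_n+\alpha<1,\\(\rho_n\to\gamma_2)\to\gamma_4&\text{otherwise.}\end{cases}$$
By induction, $v(\rho_n)=1+\alpha_n$; both differences computed at each step are at least $1$.

The numbers $\alpha_n$ are dense in $[0,1]$. Let $n(s)$ be least such that $\alpha_{n(s)}$ lies strictly between $I_{s0}$ and $I_{s1}$. Put
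$$y_s=(\rho_{n(s)}\to\gamma_0)\to\ell.$$
This formula belongs to $H$, is computable from $s$, and does not depend on $\beta$.

If $\xi_\beta\in I_{s0}$, its antecedent has value $\bot$, so $v(y_s)=\top$. If $\xi_\beta\in I_{s1}$, its antecedent has value $0$, so $v(y_s)=\bot$. This proves (8) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Let $L$ be an axiomatic extension of BCI, and now write $x\le y$ for $\vdash_Lx\to y$. We use three standard facts.

- If $x$ is a theorem, then $x\to y\le y$. This follows from C and I.
- If $x$ is a subformula of $y$, then $x\to x\le y\to y$. This follows by induction from B and B′, both of which are theorems of BCI.
- If $\Gamma\vdash_Lx$, then $\vdash_Lg_1\to(\cdots\to(g_n\to x))$ for some $n\ge0$ and $g_j\in\Gamma$, with repetitions allowed. This local deduction theorem follows by induction on derivations, using B, C and I.

**Lemma 6.** *Suppose $c\dashv\vdash_L\{c_0,c_1\}$ and $c_1\nvdash_Lc$. If some variable occurs in $c_0$ but not in $c$, then $L$ proves* Mon.

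*Proof.* Let $r$ be such a variable. Choose a variable $q\ne r$ and put $u=q\to q$. Let $\sigma$ fix $r$ and send every other variable to $u$.

Since $u\le u\to u\le u$, the formula $\sigma(c)$ is provably equivalent to $u$. It is therefore a theorem, and so are $\sigma(c_0)$ and $\sigma(c_1)$.

By the local deduction theorem, some formula $g_1\to(\cdots\to(g_n\to c))$ with all $g_j\in\{c_0,c_1\}$ is a theorem. Since $c_1\nvdash_Lc$, at least one $g_j$ is $c_0$. By C, we may assume that $g_n=c_0$. Apply $\sigma$ and detach the first $n-1$ antecedents. This gives $x\le u$ for $x=\sigma(c_0)$.

The formula $x$ is a theorem containing $r$. Hence
$$r\to r\ \le\ x\to x\ \le\ x\ \le\ q\to q.$$
All instances of Mon follow by substitution. ∎

*Proof of Theorem 2.* If $L$ proves Mon, Theorem 1(d) gives both positive assertions.

Suppose $L$ does not prove Mon, and let $f$ be a conservative translation of CPC into $L$. Apply Lemma 6 to
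$$c=f(\bot),\qquad c_0=f(p_n),\qquad c_1=f(\neg p_n).$$
It shows that every $f(p_n)$ uses only the finitely many variables of $f(\bot)$.

The formulas $f(p_n)$ are pairwise non-interderivable in $L$, so $L$ is not locally tabular. This proves part 2. Also, two of these formulas must be classically equivalent, so $f$ is not conservative into $\mathrm{CPC}{\restriction}_\to$. This proves part 1.

Finally, let $\mathrm{RM}_\to$ be the system whose axioms are the implicational theorems of R-mingle and whose only rule is modus ponens. By Parks [8], these are exactly the implicational formulas valid in Sobociński's three-valued matrix. That matrix is the submatrix $\{\bot,0,\top\}$ of $\overline M$ above, so
$$\mathrm R_\to\subseteq\mathrm{RM}_\to\subseteq\mathrm{CPC}{\restriction}_\to.$$
Formulas with the same three-valued truth table provably imply each other, so $\mathrm{RM}_\to$ is locally tabular. Mon fails, because $(\top\to\top)\to(0\to0)=\bot$. By part 2, $\mathrm{RM}_\to$ is not universal. ∎
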